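\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Galois Cohomology Modulo $p^s$ for Cyclic Extensions]{Galois Module Structure of Galois Cohomology Modulo $p^s$ for Cyclic Extensions of Degree $p^n$}
\author{Claude}
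\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, let $q=p^s$, and let $E/F$ be a cyclic extension of degree $p^n$ in characteristic different from $p$. We describe the Galois module $H^m(G_E,\mu_q^{\otimes m})$ in terms of a permutation module and a flasque module, with no assumption on roots of unity. For extensions that lie in a cyclic extension of degree $p^{n+s}$, and for $m\geq2$, we determine exactly which finite indecomposable summands occur. If moreover $\mu_q\subseteq E$, we give an explicit decomposition with at most $2n+1$ types of summands. If either of these two hypotheses is dropped, no finite list of types suffices in general.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the absolute Galois group $G_E$ of a general field $E$ comes from its cohomology. If $E/F$ is a Galois extension, then $\Gal(E/F)$ acts on $H^m(G_E,\mu_q^{\otimes m})$, and restrictions on the resulting modules are restrictions on the profinite groups that can be absolute Galois groups. See \cite{BLMS} for an application of this kind.

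Suppose that $E/F$ is cyclic of degree $p^n$ and that $q=p^s$. For $s=1$, the case $m=1$ was settled in \cite{MSS1}, and the case $n=1$ with $\mu_p\subseteq F$ in \cite{LMS}. For general $m$ and $n$, still with $s=1$, Lemire, Min\'a\v{c}, Schultz and Swallow \cite{LMSS} proved two theorems under the assumptions $p>2$ and $\mu_p\subseteq E$. The first says that every non-free indecomposable summand has dimension at most $2p^{n-1}$. The second, their main result, gives a decomposition into cyclic modules of $p$-power dimension when $E/F$ lies in a cyclic extension of degree $p^{n+1}$.

For $s>1$ the group ring has infinitely many indecomposable modules. Nevertheless Min\'a\v{c}, Schultz and Swallow determined the structure of the Milnor $K$-groups modulo $q$ in characteristic $p$ \cite{MSS2}, and that of $E^\times/E^{\times q}$ in every characteristic \cite{MSS3}. In both cases only finitely many indecomposables occur for given $p$, $n$ and $s$.

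In this paper $p$ is any prime, $m,n,s\geq 1$ are arbitrary, and all fields have characteristic different from $p$. We write
$$R=\Z/q\Z,\qquad G=\Gal(E/F)=\langle\sigma\rangle,\qquad h^m(K)=H^m(G_K,\mu_q^{\otimes m}).$$
Let $E_i$ be the intermediate field of degree $p^i$ over $F$, and put $H_i=\Gal(E/E_i)$ and $G_i=G/H_i$. A \emph{permutation $RG$-module} is a direct sum of modules $RG_i$. We call $E/F$ \emph{$q$-embeddable} if it lies in a cyclic extension of $F$ of degree $p^{n+s}$. Our first result carries the main theorem of \cite{LMSS} over to all $p$ and $s$.

\begin{theorem}\label{th:explicit}
Suppose that $\mu_q\subseteq E$ and that $E(\sqrt[q]{a})/F$ is cyclic of degree $p^{n+s}$, where $a\in E^\times$. Then
$$h^m(E)=X_0\oplus\cdots\oplus X_{n-1}\oplus Y_0\oplus\cdots\oplus Y_n,$$
where
\begin{itemize}
\item $Y_i\subseteq\res_{E/E_i}h^m(E_i)$ is a direct sum of copies of $RG_i$, and $X_i\subseteq(a)\cup\res_{E/E_i}h^{m-1}(E_i)$ is a direct sum of copies of $RG_i\otimes\mu_q$;
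\item for $i<n$ the numbers of copies are $d_i(m)$ and $d_i(m-1)$ respectively, where $d_i(k)$ is the multiplicity of $\F_pG_i$ in $K_kE_{n-1}/N_{E/E_{n-1}}K_kE$; and
\item $p^{s-1}\res_{E/F}\cor_{E_i/F}h^m(E_i)=p^{s-1}(Y_i\oplus\cdots\oplus Y_n)^G$ for $0\leq i\leq n$.
\end{itemize}
\end{theorem}

For $q=p>2$ this contains \cite[Theorem~1.2]{LMSS}, since the exceptional elements used there satisfy our hypothesis on $a$.

When $s=1$, adjoining $\mu_q$ is harmless, because it is an extension of degree prime to $p$. When $s>1$ it is not, and our main purpose is to remove the hypothesis $\mu_q\subseteq E$. Put
$$L=E(\mu_q),\qquad\Delta=\Gal(L/F),\qquad\Gamma=\Gal(L/E).$$
A torsion-free $\Delta$-module $S$ is \emph{flasque} if $\hat H^{-1}(H,S)=0$ for all subgroups $H$, and it is a \emph{lattice} if it is finitely generated over $\Z$. To $S$ we attach the $RG$-module of coinvariants
$$\Phi(S)=(S\otimes\mu_q)_\Gamma.$$
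Two $RG$-modules are \emph{stably isomorphic} if they become isomorphic after free modules are added.

We can also replace embeddability by a necessary and sufficient condition. Let $\epsilon\in H^2(G_F,R)$ be the inflation of the class of $0\to R\to\Z/p^{n+s}\Z\to G\to0$, so that $E/F$ is $q$-embeddable exactly when $\epsilon=0$. Write $N_H$ for the sum of the elements of a finite group $H$. We call $h^m(E)=X\oplus Y$ a \emph{tower decomposition} if $Y$ is a permutation module and there are isomorphisms
$$h^m(E_i)\simeq X_{H_i}\oplus Y^{H_i}\qquad(0\leq i\leq n)$$
under which $\res_{E/E_i}$ becomes $(N_{H_i},\text{inclusion})$ and $\cor_{E/E_i}$ becomes $(\text{projection},N_{H_i})$. The decomposition in Theorem \ref{th:explicit} is of this kind.

\begin{theorem}\label{th:general}
For every cyclic extension $E/F$ of degree $p^n$ and every $m\geq1$, there is a flasque $\Delta$-module $S$ with the following properties.
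\begin{enumerate}
\item There is an exact sequence $0\to P\to h^m(E)\oplus Q\to\Phi(S)\to0$, with $P$ a permutation $RG$-module and $Q$ a free one.
\item The module $h^m(E)$ has a tower decomposition if and only if
$$\epsilon\cup H^{m-1}(G_{E_i},\mu_q^{\otimes m})=0\quad\text{for }0\leq i<n.$$
In particular, it has one if $E/F$ is $q$-embeddable or if $\mathrm{cd}_p\,G_F\leq m$.
\item In any tower decomposition, $X$ is stably isomorphic to $\Phi(S)$.
\end{enumerate}
\end{theorem}

In the embeddable case there are no further restrictions on finite summands. To state this, note that base change to a regular extension $F^*/F$ does not alter $G$, $\Delta$, $\Gamma$ or the action on $\mu_q$. We write $E^*=EF^*$, and call $F^*$ \emph{admissible} if it is regular over $F$ and $E^*/F^*$ is $q$-embeddable.

\begin{theorem}\label{th:classification}
Let $E/F$ be cyclic of degree $p^n$, and let $m\geq2$. A finite indecomposable $RG$-module $M$ is a direct summand of $h^m(E^*)$ for some admissible $F^*$ if and only if either $M\simeq RG_i$ for some $i$, or $M$ is a direct summand of $\Phi(S)$ for some flasque $\Delta$-lattice $S$.
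\end{theorem}

Thus the list of summands is the same for all $m\geq2$. Membership in it can be decided by a finite computation (Remark \ref{re:test}). The earlier results suggest that the list should be finite, but this is false. Without either one of the two hypotheses of Theorem \ref{th:explicit}, arbitrary modules appear inside $h^m(E)$.

\begin{theorem}\label{th:arbitrary}
Let $m\geq2$ and $t\geq1$.
\begin{enumerate}
\item Let $E/F$ be cyclic of degree $p^n$, and suppose that $E(\mu_{2p})$ contains exactly $p^r<\infty$ roots of unity of $p$-power order. Put $s=r+n+t$ and $G^\circ=\Gal(E/E\cap F(\mu_{p^\infty}))$. For every finite $G^\circ$-module $W$ killed by $p^t$, there is an admissible $F^*$ such that $\Ind_{G^\circ}^GW$ is a direct summand of $p^{r+n}h^m(E^*)$.
\item Let $l\geq1$, $s=l+t$ and $n=l+s$. For every finite $\Z[\Z/p^l\Z]$-module $W$ killed by $p^t$, there is a cyclic extension $E/F$ of degree $p^n$ with $\mu_q\subseteq F$ such that $W$, viewed as a $G_l$-module, is a direct summand of $(\sigma^{p^l}-1)h^m(E)$.
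\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:dichotomy}
Suppose that $p>2$ or that $\sqrt{-1}\in F$. The list of modules in Theorem \ref{th:classification} is finite for every $q$ if and only if $E\subseteq F(\mu_{p^\infty})$ or $\mu_{p^\infty}\subseteq F(\mu_p)$.
\end{corollary}

The arguments of \cite{LMSS} are inductions on $m$ and $n$ inside Milnor $K$-theory. We work instead with modules of Galois cocycles, which turn out to be simpler than their quotients in cohomology. Section \ref{sec:preliminaries} collects facts about modules, fields and cocycles. Section \ref{sec:coboundaries} studies the position of the coboundaries among the cocycles, and Section \ref{sec:decompositions} deduces Theorems \ref{th:explicit} and \ref{th:general}. Theorem \ref{th:classification} is proved in Section \ref{sec:classification}. Section \ref{sec:lattices} constructs the lattices used in Section \ref{sec:arbitrary} to prove Theorem \ref{th:arbitrary} and its corollary.

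\begin{remark}
The converse in Theorem \ref{th:classification} concerns embeddable extensions only. When the condition in Theorem \ref{th:general}(2) fails, we do not determine which of the module extensions allowed by Theorem \ref{th:general}(1) come from fields.
\end{remark}

\section{Preliminary Results}\label{sec:preliminaries}

\subsection{Module Theory}

Modules need not be finitely generated. The rings $R$ and $RG$ are finite, local and self-injective, so over either of them the free, flat, projective and injective modules coincide. The socle of a free $RG$-module $Q$ is $p^{s-1}N_GQ$. Hence an $RG$-module has no nonzero free summand if and only if it is killed by $p^{s-1}N_G$, and any map from a free module to such a module vanishes on the socle. A map is injective as soon as it is injective on the socle.

We use the Krull--Schmidt theorem in the following form \cite[12.6, 26.5]{AF}: a direct summand of a direct sum of finite indecomposable modules is isomorphic to the sum of a subfamily, and multiplicities are well defined. In particular, summands of permutation $RG$-modules are permutation modules. Also, a finite indecomposable summand of $M_1\oplus M_2$ is isomorphic to a summand of $M_1$ or of $M_2$, since its endomorphism ring is local.

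A torsion-free module $C$ over a finite group $\Delta$ is \emph{coflasque} if $H^1(H,C)=0$ for all subgroups $H$. The following facts are standard; see \cite[\S1]{CS1} and \cite[\S0]{CS2}.
\begin{itemize}
\item If $C$ is coflasque and $P$ is a direct sum of modules $\Z[\Delta/H]$, then $\Ext^1_{\Z\Delta}(P,C)=0$.
\item For a finite module $V$, let $\Z[V]$ be the permutation lattice on the set $V$. The map $\Z[V]\to V$ is surjective on $H$-invariants for all $H$, so its kernel is coflasque.
\item Every lattice $N$ fits in an exact sequence $0\to N\to C\to P\to0$, with $C$ a coflasque lattice and $P$ a permutation lattice.
\item The dual of a coflasque lattice is flasque, and induction preserves flasque lattices.
\end{itemize}

For finitely generated modules the next lemma goes back to Endo and Miyata \cite{EM}; see also \cite{TW}, and \cite{K,MSS2} for related results in infinite rank. We include a proof of the form we need.

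\begin{lemma}\label{le:permutation}
If $T$ is a coflasque $\Z_pG$-module, then $T/qT$ is a permutation $RG$-module.
\end{lemma}

\begin{proof}
Put $M=T/pT$. Since $T$ is coflasque, $M^{H_i}=T^{H_i}/pT^{H_i}$. For $i\geq1$, the quotient $T^{H_i}/T^{H_{i-1}}$ is torsion-free and is killed by the $p^i$th cyclotomic polynomial in $\sigma$. It is therefore flat over the discrete valuation ring $\Z_p[\zeta_{p^i}]$. Its reduction $M^{H_i}/M^{H_{i-1}}$ is then free over $\F_p[\sigma]/(\sigma-1)^{p^i-p^{i-1}}$.

Like every $\F_pG$-module, $M$ is a direct sum of cyclic modules. A summand of dimension $\ell$ with $p^{i-1}<\ell<p^i$ would give a summand of $M^{H_i}/M^{H_{i-1}}$ of dimension $\ell-p^{i-1}$, which is impossible. So each summand is some $\F_pG_i$, and its generator lifts to $T^{H_i}$. These lifts define a map from a permutation $RG$-module to $T/qT$. It is an isomorphism modulo $p$ between free $R$-modules, and hence an isomorphism.
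\end{proof}

We now return to $\Delta=\Gal(L/F)$, and set $\Psi(C)=(C\otimes\mu_q)^\Gamma$.

\begin{lemma}\label{le:shift}
Let $0\to C\to U_0\to U_1\to S\to0$ be an exact sequence of torsion-free $\Delta$-modules, with $U_0$ and $U_1$ induced from the trivial subgroup. Then $C$ is coflasque if and only if $S$ is flasque, and there is an exact sequence
$$0\to\Psi(C)\to Q_0\to Q_1\to\Phi(S)\to0$$
with $Q_0$ and $Q_1$ free over $RG$.
\end{lemma}

\begin{proof}
Dimension shifting gives $\hat H^{-1}(H,S)\simeq H^1(H,C)$. The sequence stays exact after tensoring with $\mu_q$, and each $U_j\otimes\mu_q$ is free over $R\Delta$. Thus $N_\Gamma$ identifies $\Phi(U_j)$ with $\Psi(U_j)$, and this module $Q_j$ is free over $RG$. Now use that $\Psi$ is left exact and $\Phi$ is right exact on these sequences.
\end{proof}

Given a lattice $S$, a free resolution provides such a sequence with $C$ a lattice. Given $C$, put $\mathfrak J=\Z\Delta/\Z N_\Delta$. Then there is such a sequence with $U_0=\Z\Delta\otimes C$, $U_1=\Z\Delta\otimes\mathfrak J\otimes C$, and last term
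$$S(C)=\mathfrak J\otimes\mathfrak J\otimes C.$$

\subsection{Field Results}

We need two familiar generic constructions. The second is the function field of a torus, as in \cite{EM,CS1}.

\begin{lemma}\label{le:admissible}
Every cyclic extension $E/F$ of degree $p^n$ has an admissible $F^*$.
\end{lemma}

\begin{proof}
Let $\tilde G=\Z/p^{n+s}\Z$ act on $E(z_g:g\in\tilde G)$, through $G$ on $E$ and by translation on the variables. Let $F^*$ be the fixed field. Then $E\otimes_FF^*=EF^*$ is a subfield of $E(z_g:g\in\tilde G)$. So it is regular over $E$, whence $F^*$ is regular over $F$, and it is $q$-embeddable over $F^*$.
\end{proof}

Clearly a regular extension of an admissible field is admissible.

\begin{lemma}\label{le:torus}
Let $K/k$ be a finite Galois extension and $C$ a coflasque $\Gal(K/k)$-lattice. There is a regular extension $k^*/k$ such that $C$ is a direct summand of $(Kk^*)^\times$.
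\end{lemma}

\begin{proof}
Let $K^*$ be the fraction field of the group algebra $K[C]$, with the Galois group acting on both $K$ and $C$, and let $k^*$ be the fixed field. Then $K^*=K\otimes_kk^*$, so $k^*/k$ is regular. The ring $K[C]$ is factorial with unit group $K^\times\times C$. Hence $K^{*\times}/(K^\times\times C)$ has a basis permuted by the Galois group. Since $C$ is coflasque, the projection $K^\times\times C\to C$ extends equivariantly to $K^{*\times}$.
\end{proof}

\subsection{Milnor $K$-theory and Galois Cocycles}

Our one deep input is the norm residue theorem of Rost and Voevodsky \cite{V,HW}: for every field $K$ of characteristic different from $p$ and all $j,k$, the Galois symbol
$$K_kK/p^jK_kK\longrightarrow H^k(G_K,\mu_{p^j}^{\otimes k})$$
is an isomorphism. It commutes with restriction, norms and Galois actions. We also recall from \cite[Chap.~7]{GS} that the map
\begin{equation}\label{eq:variable}
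h^k(K)\oplus h^{k-1}(K)\to h^k(K(z)),\qquad(x,y)\mapsto x+(z)\cup y,
\end{equation}
is naturally split by specialization and residue at $z=0$, and that it is an isomorphism if $K(z)$ is replaced by $K((z))$.

For a discrete $G_F$-module $M$, consider the continuous functions $f\colon G_F^{k+1}\to M$, with the action
$$(gf)(g_0,\dots,g_k)=g\,f(g^{-1}g_0,\dots,g^{-1}g_k)$$
and with the usual homogeneous differential $d$ and cup product. For a finite separable extension $K/F$, let $\cC^k(K,M)$ be the group of such functions fixed by $G_K$, and let $\cZ^k(K,M)$ be the subgroup of cocycles. The complex $\cC^\bullet(K,M)$ computes $H^\bullet(G_K,M)$. Restriction is induced by inclusion, and corestriction by the trace \cite[Chap.~I]{NSW}.

If $M$ is free over $R$, then $\cC^k(E,M)$ is free over $RG$. Indeed, it is the direct sum of the subgroups of cochains supported where $g_0$ lies in a given coset of $G_E$. These subgroups are permuted regularly by $G$, and each is isomorphic to the flat $R$-module of continuous functions $G_F^k\to M$.

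We use the norm residue theorem as a lifting property for cohomology classes. This point of view is well known, and is the starting point of \cite{DF}.

\begin{proposition}\label{pr:cocycles}
For each $k\geq0$, the $RG$-module $\cZ^k(E,\mu_q^{\otimes k})$ is a permutation module, in which $RG_i$ has multiplicity $d_i(k)$ for $i<n$. Moreover, there is a coflasque $\Delta$-module $T_k$ with
$$\cZ^k(E,\mu_q^{\otimes(k+1)})\simeq\Psi(T_k).$$
\end{proposition}

\begin{proof}
Let $D=\cZ^k(L,\Q_p/\Z_p(k))$. For $H\leq\Delta$, the group $D^H=\cZ^k(L^H,\Q_p/\Z_p(k))$ is an extension of $K_k(L^H)\otimes\Q_p/\Z_p$ by the group of coboundaries. Both groups are divisible, so $D^H$ is divisible.

Put $T=T_k=\Hom(\Q_p/\Z_p,D)$, a torsion-free $\Z_p\Delta$-module. By divisibility, evaluation at $p^{-j}$ gives
$$T^H/p^jT^H\simeq D^H[p^j]=\cZ^k(L^H,\mu_{p^j}^{\otimes k}).$$
In particular $T^H\to(T/pT)^H$ is onto. So the torsion $\Z_p$-module $H^1(H,T)$ has no element of order $p$, and $T$ is coflasque. Since inflation is injective on $H^1$, the $G$-module $T^\Gamma$ is coflasque as well. By Lemma \ref{le:permutation}, $\cZ^k(E,\mu_q^{\otimes k})=T^\Gamma/qT^\Gamma$ is a permutation module.

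Every coboundary over $E_{n-1}$ is the trace of a coboundary over $E$, because the cochain modules are free. Therefore
$$\hat H^0\bigl(H_{n-1},\cZ^k(E,\mu_q^{\otimes k})\bigr)=h^k(E_{n-1})/\cor h^k(E)=K_kE_{n-1}/N_{E/E_{n-1}}K_kE.$$
The functor $\hat H^0(H_{n-1},-)$ kills $RG$ and sends $RG_i$ to $\F_pG_i$ for $i<n$. This gives the multiplicities.

Finally, $G_L$ acts trivially on $\mu_q$, so $\cZ^k(L,\mu_q^{\otimes(k+1)})=T\otimes\mu_q$. Taking $\Gamma$-invariants gives the last assertion.
\end{proof}

\section{The Submodule of Coboundaries}\label{sec:coboundaries}

Fix $m\geq1$ and set
$$I=\cC^{m-1}(E,\mu_q^{\otimes m}),\quad A=\cZ^{m-1}(E,\mu_q^{\otimes m}),\quad Z=\cZ^m(E,\mu_q^{\otimes m}),$$
and $B=dI\simeq I/A$. Then $I$ is free, $Z$ is a permutation module, $A\simeq\Psi(T_{m-1})$, and
\begin{equation}\label{eq:cohomology}
h^m(E_i)=Z^{H_i}/d(I^{H_i})=Z^{H_i}/N_{H_i}B.
\end{equation}
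Everything therefore depends on how $B$ sits inside $Z$. This section is devoted to the following result.

\begin{proposition}\label{pr:splitting}
The following conditions are equivalent.
\begin{enumerate}
\item $\epsilon\cup H^{m-1}(G_{E_i},\mu_q^{\otimes m})=0$ for $0\leq i<n$.
\item For $0\leq i<n$, every $b\in B$ with $N_{H_i}b=0$ lies in $(1-\sigma^{p^i})Z$.
\item There is a free $RG$-module $J$ with $B\subseteq J\subseteq Z$.
\item The module $h^m(E)$ has a tower decomposition.
\end{enumerate}
For $J$ as in {\rm(3)} and any complement $Y$ to $J$ in $Z$, the decomposition $h^m(E)=J/B\oplus Y$ is a tower decomposition. In every tower decomposition, $X=J/B$ for some such $J$.
\end{proposition}

We first express $\epsilon$ by cochains. Let $c\in\cC^0(E,R)$ be the characteristic function of $G_E$. Then $N_Gc=1$, so $N_G\,dc=0$. As $\cC^1(E,R)$ is free, there is $w\in\cC^1(E,R)$ with
\begin{equation}\label{eq:w}
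dc=(1-\sigma)w.
\end{equation}
The cocycle $dw$ is fixed by $G$. Under the identification $\cC^\bullet(E,R)\simeq\cC^\bullet(F,RG)$, the passage from $1$ to $dw$ computes the two connecting maps of the periodicity sequence $0\to R\to RG\to RG\to R\to0$. That sequence comes from a generator of $H^2(G,\Z)$. So $dw$ represents $\epsilon$, up to a unit.

Put $c_i=(1+\sigma+\cdots+\sigma^{p^i-1})c$. Then
\begin{equation}\label{eq:ci}
N_{H_i}c_i=1\qquad\text{and}\qquad dc_i=(1-\sigma^{p^i})w.
\end{equation}

\begin{lemma}\label{le:cup}
Conditions {\rm(1)} and {\rm(2)} of Proposition \ref{pr:splitting} are equivalent.
\end{lemma}

\begin{proof}
Fix $i$, and write $H=H_i$ and $\tau=\sigma^{p^i}$. For $x\in A^H$ put
$$b_x=d(c_i\cup x)=(1-\tau)(w\cup x).$$
This is an element of $B$ killed by $N_H$. Conversely, suppose that $b=dy\in B$ is killed by $N_H$. Then $x=N_Hy$ lies in $A^H$, and $N_H(y-c_i\cup x)=0$ by (\ref{eq:ci}). As $I$ is free, $y-c_i\cup x\in(1-\tau)I$, and so $b-b_x\in(1-\tau)Z$. Thus (2) holds for $i$ if and only if every $b_x$ lies in $(1-\tau)Z$.

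Now $b_x\in(1-\tau)Z$ if and only if $w\cup x\in Z+\cC^m(E_i,\mu_q^{\otimes m})$. This holds if and only if $d(w\cup x)=dw\cup x$ is a coboundary over $E_i$, that is, if and only if $\epsilon\cup[x]=0$. The classes $[x]$ exhaust $H^{m-1}(G_{E_i},\mu_q^{\otimes m})$.
\end{proof}

\begin{lemma}\label{le:free}
Conditions {\rm(2)} and {\rm(3)} of Proposition \ref{pr:splitting} are equivalent.
\end{lemma}

\begin{proof}
Since $\hat H^{-1}(H_i,J)=0$ for free $J$, (3) implies (2). Assume (2), and write $Z=P\oplus Q$, where $Q$ is free and $P=\bigoplus_{i<n}P_i$ with $P_i$ free over $RG_i$.

We claim that each projection $B\to P_i$ factors through a free module. Put $H=H_i$. The module $P_i$ is coinduced from a free $R$-module $V$ with trivial $H$-action, so the projection $Z\to P_i$ corresponds to an $H$-map $f\colon Z\to V$. By (2), $f$ vanishes on the kernel of $N_H$ in $B$. As $V$ is injective over $R$, there is an $R$-linear map $f_0\colon B\to V$ with $f|_B=f_0\circ N_H$. So $f|_B$ is the composite of the $H$-maps
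$$B\to\Map(H,V)\to V,$$
where the first sends $b$ to $h\mapsto f_0(hb)$ and the second adds the values of a function. Coinducing to $G$, we find that $B\to P_i$ factors through the free module $\Map(G,V)$.

Hence $B\to P$ factors through a free module $Q'$. Since $P$ has no free summand, $B\to P$ vanishes on the socle of $B$. The other projection $B\to Q$ is therefore injective on the socle, and so it is injective. Extend $B\to Q'$ along this injection to a map $Q\to Q'$, and compose with $Q'\to P$. The graph of the resulting map $Q\to P$ is a free submodule of $Z$ containing $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:splitting}]
Let $J$ be as in (3). Being injective, it has a complement $Y$ in $Z$, and any complement is a permutation module. Put $X=J/B$. The map $N_{H_i}$ identifies $J_{H_i}$ with $J^{H_i}$, so (\ref{eq:cohomology}) gives
$$h^m(E_i)=J^{H_i}/N_{H_i}B\ \oplus\ Y^{H_i}\simeq X_{H_i}\oplus Y^{H_i}.$$
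On cocycles, restriction is inclusion and corestriction is $N_{H_i}$. So this is a tower decomposition.

Conversely, let $h^m(E)=X\oplus Y$ be a tower decomposition. Let $J$ be the kernel of $Z\to h^m(E)\to Y$, so that $B\subseteq J$ and $X=J/B$. The description of restriction shows that $Z^{H_i}\to Y^{H_i}$ is onto for every $i$. As $Y$ is a permutation module, $Z\to Y$ splits, and $J$ is a permutation module.

Put $H=H_{n-1}$ and let $z\in J^H$. The class of $z$ in $X_H\oplus Y^H$ has second component zero, so it is a corestriction from $E$. By (\ref{eq:cohomology}), $z\in N_HZ\cap J=N_HJ$. Thus $\hat H^0(H,J)=0$, which forces the permutation module $J$ to be free. Together with Lemmas \ref{le:cup} and \ref{le:free}, this completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th:explicit} and \ref{th:general}}\label{sec:decompositions}

We begin with the general statement.

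\begin{proof}[Proof of Theorem \ref{th:general}]
Take $S=S(T_{m-1})$. By Lemma \ref{le:shift} and Proposition \ref{pr:cocycles}, $S$ is flasque and there is an exact sequence
\begin{equation}\label{eq:copresentation}
0\to A\to Q_0\to Q_1\to\Phi(S)\to0
\end{equation}
with $Q_0$ and $Q_1$ free. Schanuel's lemma for injective modules gives $B\oplus Q_0\simeq(Q_0/A)\oplus I$. Hence $B\oplus Q_0$ embeds in the free module $Q=Q_1\oplus I$ with cokernel $\Phi(S)$. It also embeds in the permutation module $P=Z\oplus Q_0$ with cokernel $h^m(E)$. The pushout of the two embeddings contains $P$ with quotient $\Phi(S)$. It also contains $Q$ with quotient $h^m(E)$, and so it is isomorphic to $h^m(E)\oplus Q$. This proves (1).

Part (2) is contained in Proposition \ref{pr:splitting}. For (3), apply Schanuel's lemma to (\ref{eq:copresentation}) and to the exact sequence
\begin{equation}\label{eq:X}
0\to A\to I\to J\to X\to0.
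\end{equation}
This shows that $X$ and $\Phi(S)$ are stably isomorphic.
\end{proof}

Under the hypotheses of Theorem \ref{th:explicit}, we can write down $J$ explicitly.

\begin{proof}[Proof of Theorem \ref{th:explicit}]
We first choose the cochain $w$ of (\ref{eq:w}) to be a cocycle. Let $\kappa\colon G_F\to\Z/p^{n+s}\Z$ cut out $E(\sqrt[q]{a})$, normalized so that $\kappa(\tilde\sigma)=1$ for a lift $\tilde\sigma$ of $\sigma$. Define $\varphi\colon G_F\to R$ by $\varphi(g)=\lfloor\kappa(g)/p^n\rfloor$. Then $\varphi-\tilde\sigma\varphi=c$, and $\varphi-g\varphi$ is constant for $g\in G_E$. So $w=d\varphi$ lies in $\cZ^1(E,R)$ and satisfies (\ref{eq:w}). Its class is the character $\kappa/p^n$ of $G_E$. Hence $(a)=[w]\otimes\zeta$ for some generator $\zeta$ of $\mu_q$.

By Proposition \ref{pr:cocycles},
$$\cZ^{m-1}(E,\mu_q^{\otimes(m-1)})=\Bigl(\bigoplus_\alpha RG\,y_\alpha\Bigr)\oplus(\text{a free module}),$$
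where $RG\,y_\alpha\simeq RG_{i(\alpha)}$ with $i(\alpha)<n$, and each value $i$ occurs $d_i(m-1)$ times. Put $x_\alpha=\zeta\otimes y_\alpha$. Tensoring with $\mu_q$ gives $A=A'\oplus A''$, with $A'=\bigoplus_\alpha RG\,x_\alpha$ and $A''$ free.

Let $u\colon G\to R^\times$ give the action on $\mu_q$. Let $t_\alpha$ and $\nu_\alpha$ be the images of $\sigma^{p^{i(\alpha)}}$ and $N_{H_{i(\alpha)}}$ under the automorphism $g\mapsto u(g)^{-1}g$ of $RG$. The ideals $(1-t_\alpha)$ and $(\nu_\alpha)$ are nonzero, each is the annihilator of the other, and
$$RG\,x_\alpha\simeq RG/(1-t_\alpha)\simeq RG_{i(\alpha)}\otimes\mu_q.$$
From (\ref{eq:ci}) we obtain
\begin{equation}\label{eq:twisted}
\nu_\alpha(c_{i(\alpha)}\cup x_\alpha)=x_\alpha,\qquad d(c_{i(\alpha)}\cup x_\alpha)=(1-t_\alpha)(w\cup x_\alpha).
\end{equation}

Let $U$ be the free module on symbols $e_\alpha$. Define $\partial\colon U\to U$, $f\colon U\to I$ and $f'\colon U\to Z$ by
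$$\partial e_\alpha=(1-t_\alpha)e_\alpha,\qquad f(e_\alpha)=c_{i(\alpha)}\cup x_\alpha,\qquad f'(e_\alpha)=w\cup x_\alpha.$$
Both $\ker\partial$ and $\im\partial$ contain the socle of $U$. By (\ref{eq:twisted}), $f$ maps $\ker\partial$ isomorphically onto $A'$, and $df=f'\partial$. Checking on socles, we see that $f$ is injective and that $f(U)\cap A''=0$. Thus $I=f(U)\oplus A''\oplus I'$ with $I'$ free. It follows that $B=df(U)\oplus dI'$, that $dI'\simeq I'$, and that $f'$ maps $\im\partial$ isomorphically onto $df(U)$. Checking on socles again, $f'$ is injective and $f'(U)\cap dI'=0$.

Therefore $J=f'(U)\oplus dI'$ is a free module between $B$ and $Z$, and
$$X=J/B\simeq U/\partial U\simeq\bigoplus_\alpha RG_{i(\alpha)}\otimes\mu_q.$$
The summand indexed by $\alpha$ is generated by $[w\cup x_\alpha]=(a)\cup\res_{E/E_{i(\alpha)}}[y_\alpha]$. Let $X_i$ be the sum of those with $i(\alpha)=i$. It lies in $(a)\cup\res_{E/E_i}h^{m-1}(E_i)$, which is a submodule because $G$ acts on $(a)$ through $u$.

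A complement to $J$ in $Z$ has the form $Y=\bigoplus_iY_i$ with $Y_i$ free over $RG_i$. For $i<n$ the rank of $Y_i$ is $d_i(m)$, by Proposition \ref{pr:cocycles}. Since $Y_i\subseteq Z^{H_i}$, its classes come from $E_i$. This proves the first two assertions.

By Proposition \ref{pr:splitting}, $X\oplus Y$ is a tower decomposition. Hence
$$\res_{E/F}\cor_{E_i/F}h^m(E_i)=N_{G_i}\bigl(N_{H_i}X\oplus Y^{H_i}\bigr)=N_GX\oplus\bigoplus_{k<i}p^{i-k}Y_k^G\oplus\bigoplus_{k\geq i}Y_k^G.$$
As $X$ has no free summand, multiplying by $p^{s-1}$ gives the third assertion.
\end{proof}

\section{Proof of Theorem \ref{th:classification}}\label{sec:classification}

The modules in Theorem \ref{th:classification} are realized by the following proposition.

\begin{proposition}\label{pr:realization}
Let $m\geq2$, let $S$ be a flasque $\Delta$-lattice, and let $P$ be a finite permutation $RG$-module. Then $\Phi(S)\oplus P$ is a direct summand of $h^m(E^*)$ for some admissible $F^*$.
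\end{proposition}

\begin{proof}
Write $\Phi(S)=M\oplus Q$, where $Q$ is free and $M$ has no free summand. Let $C$ be a coflasque lattice related to $S$ as in Lemma \ref{le:shift}, and let $\tilde P$ be a permutation $G$-lattice whose reduction modulo $q$ is $P\oplus Q$. By Lemmas \ref{le:admissible} and \ref{le:torus}, we may replace $F$ by a regular extension and assume that $E/F$ is $q$-embeddable and that $C\oplus\tilde P$ is a direct summand of $L^\times$. Taking $\Gamma$-invariants and reducing modulo $q$, we see that $P\oplus Q$ is a summand of $h^1(E)$.

We claim that $M$ is a summand of $h^2(E)$. Choose a homomorphism of abelian groups $\rho\colon C\to F_{\mathrm{sep}}^\times$ with $\rho(y)^q=y$. For $y\in C$ define
$$\varphi_y\colon G_F\to F_{\mathrm{sep}}^\times,\qquad\varphi_y(g)=g\,\rho(g^{-1}y).$$
The map $y\mapsto\varphi_y$ is a $G_F$-equivariant homomorphism, and $\varphi_y^q$ is the constant function $y$. So $d\varphi_y$ lies in $\cZ^1(L,\mu_q)$, and it represents the Kummer class of $y$. We obtain $\Delta$-maps
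$$C/qC\to\cZ^1(L,\mu_q)\to L^\times/L^{\times q}\to C/qC$$
whose composite is the identity. Tensoring with $\mu_q$ and taking $\Gamma$-invariants, we find that $\Psi(C)$ is a direct summand of $A=\cZ^1(E,\mu_q^{\otimes2})$.

Write $A=\Psi(C)\oplus A'$, and choose an exact sequence $0\to A'\to Q_0'\to Q_1'\to X'\to0$ with free middle terms. Let $h^2(E)=X\oplus Y$ be a tower decomposition. By (\ref{eq:X}), Lemma \ref{le:shift} and Schanuel's lemma, $X$ is stably isomorphic to $\Phi(S)\oplus X'$. Hence the identity of $M$ is the sum of a map factoring through $X$ and a map factoring through a free module. The second map vanishes on the socle of $M$. So the first is injective, and therefore an automorphism of the finite module $M$. This proves the claim.

By (\ref{eq:variable}), $M\oplus Q\oplus P$ is a summand of $h^2(E(z))$. Adjoining $m-2$ further variables moves it to degree $m$.
\end{proof}

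\begin{proof}[Proof of Theorem \ref{th:classification}]
It remains to prove necessity. We may assume that $F^*=F$. Let $M$ be a finite indecomposable summand of $h^m(E)$ which is not of the form $RG_i$. By Theorem \ref{th:general} and its proof, there is a split injection $M\to\Phi(S(T))$, where $T=T_{m-1}$ is coflasque.

The module $T$ is the directed union of its $\Z\Delta$-sublattices, and $\Phi(S(-))$ commutes with direct limits. Since $M$ is finitely presented, the injection factors through $\Phi(S(N))$ for some sublattice $N$. Choose $0\to N\to C\to P\to0$ with $C$ a coflasque lattice and $P$ a permutation lattice. As $\Ext^1_{\Z\Delta}(P,T)=0$, the inclusion $N\to T$ extends to $C$. So the split injection factors through $\Phi(S(C))$. Thus $M$ is a summand of $\Phi(S(C))$, and $S(C)$ is a flasque lattice.
\end{proof}

\begin{remark}\label{re:test}
For a given $M$, only one lattice has to be examined. By \cite[Lemma~0.6]{CS2}, there is an exact sequence $0\to P\to S_M\to\Hom(\mu_q,M)\to0$ with $P$ a permutation lattice and $S_M$ a flasque lattice. If $S$ is a flasque lattice, then $\Ext^1_{\Z\Delta}(S,P)=0$, so every map $S\to\Hom(\mu_q,M)$ lifts to $S_M$. Consequently every map $\Phi(S)\to M$ factors through $\Phi(S_M)\to M$. Hence $M$ is a summand of some $\Phi(S)$ if and only if the surjection $\Phi(S_M)\to M$ of finite modules splits.
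\end{remark}

\section{Two Families of Coflasque Lattices}\label{sec:lattices}

This section is purely algebraic. Each of its two lemmas finds a prescribed module as a direct summand of a subquotient of a coflasque lattice. The first was suggested by the weak lifting of modules in \cite{ADS}: the map $\eta$ in its proof is a first-order deformation in the direction of $\gamma-\lambda$.

\begin{lemma}\label{le:first}
Suppose that $p^r>2$ and that $s>j=r+n$, and put $\lambda=1+p^r$. Let $H$ be a subgroup of $G$, and let $\langle\gamma\rangle$ be cyclic of order $p^{s-r}$. For every finite $H$-module $W$ killed by $p^{s-j}$, there is a coflasque $(H\times\langle\gamma\rangle)$-lattice $C$ such that $W$ is a direct summand of
$$p^j\bigl(C_p/(\gamma-\lambda)C_p\bigr),\qquad\text{where }C_p=C\otimes\Z_p.$$
\end{lemma}

\begin{proof}
We use repeatedly that $\lambda^k-1$ and $kp^r$ have the same $p$-adic valuation. Write $W=\Z H^b/\Omega$ and put $V=\Z H^b/p^j\Omega$. Then $qV=0$ and $p^jV\simeq W$. Let $\gamma$ act on $V$ as multiplication by $\lambda$, and let $C$ be the coflasque lattice $\ker(\Z[V]\to V)$. Thus $C_p$ is the kernel of $\pi\colon\Z_p[V]\to V$. Put $x=\gamma-\lambda$ and $D=C_p/xC_p$. Since $xV=0$, there is an $H$-map
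$$\iota\colon V\to D,\qquad\iota(\pi(y))=xy.$$

Choose a representative $v_0$ for each orbit of $H\times\langle\gamma\rangle$ on $V$. Define a linear map $\eta\colon\Z_p[V]\to p^jV$ by
$$\eta([v])=kp^jv\qquad\text{if }v=h\gamma^kv_0\text{ with }h\in H,\ k\in\Z.$$
If also $v=h'\gamma^{k'}v_0$, then $\gamma^{(k-k')p^n}$ fixes $v$, and so $(k-k')p^jv=0$. Hence $\eta$ is well defined. It is $H$-equivariant, and
$$\eta(xy)=\lambda p^j\pi(y)\qquad\text{for }y\in\Z_p[V].$$
Therefore $\eta$ induces a map $\eta\colon D\to p^jV$ with $\eta\iota=\lambda p^j$.

We claim that $\eta$ vanishes on $D[p^j]$. Put $\delta=\gamma^{p^n}$, so that $\delta-1$ acts on $D$ as $p^j$ times a unit. If $y\in C_p$ represents an element of $D[p^j]$, then $(\delta-1)y=xy'$ for some $y'\in C_p$. The module $C_p/(\delta-1)C_p$ is torsion-free, because $\hat H^{-1}(\langle\delta\rangle,C)\simeq H^1(\langle\delta\rangle,C)=0$. The element $x$ acts injectively on it, since $x$ divides the nonzero integer $\lambda^{p^{s-r}}-1$. So $y'=(\delta-1)y''$ with $y''\in C_p$, and $y-xy''$ is fixed by $\delta$. It therefore suffices to show that $\eta$ kills the sum of each $\langle\delta\rangle$-orbit of basis elements.

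Let the orbit of $v=h\gamma^kv_0$ have size $e$. Then $e$ is a power of $p$ and $ep^jv=0$. Put $\beta=\lambda^{p^n}$ and
$$f(z)=\sum_{i=0}^{e-1}z^i=\sum_{i\geq0}\binom{e}{i+1}(z-1)^i.$$
The image of the orbit sum under $\eta$ is
$$\sum_{i=0}^{e-1}(k+ip^n)\beta^ip^jv=\bigl(kf(\beta)+p^n\beta f'(\beta)\bigr)p^jv.$$
Now $e$ divides $(i+1)\binom e{i+1}$, and hence divides $p^i\binom e{i+1}$. As $p$ divides $\beta-1$, both $f(\beta)$ and $pf'(\beta)$ are multiples of $e$. This proves the claim.

By the claim, $p^jy\mapsto\eta(y)$ is a well-defined $H$-map $p^jD\to p^jV$. Its composite with $\iota\colon p^jV\to p^jD$ is multiplication by the unit $\lambda$.
\end{proof}

\begin{lemma}\label{le:second}
Let $H$ be cyclic of order $p^l$ with $1\leq l<s$, and let $\Lambda=\langle\gamma\rangle$ be cyclic of order $q$. For every finite $H$-module $W$ killed by $q/p^l$, there is a coflasque $(H\times\Lambda)$-lattice $C$ such that $W$ is a direct summand of $\hat H^0(\Lambda,C)$.
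\end{lemma}

\begin{proof}
Let $\Lambda$ act trivially on $W$. Put $D=\Map(\Z/q\Z,W)$, with $H$ acting on values and $(\gamma f)(i)=f(i-1)$. Let $\Sigma\colon D\to W$ add the values of a function, and let $V$ be the quotient of $D$ by the constant functions. Since $qW=0$, the map $\Sigma$ factors through $V$. Moreover $N_\Lambda V=0$, so $\Sigma$ induces an isomorphism
\begin{equation}\label{eq:sum}
\hat H^{-1}(\Lambda,V)=V_\Lambda\xrightarrow{\ \simeq\ }W=\hat H^{-1}(\Lambda,W).
\end{equation}

We claim that $\Sigma(V^U)\subseteq\Sigma(D^U)$ for every subgroup $U$ of $H\times\Lambda$. The group $U$ is generated by $U\cap H$ and one element $h\gamma^k$ with $k\mid q$. Represent an element of $V^U$ by a function $f$ with $f(0)=0$. Then $f$ is fixed by $U\cap H$, and there is $b\in W$ with
$$f(i+k)=hf(i)+b\quad\text{for all }i.$$
The function $f_0(i)=f(k\lfloor i/k\rfloor)$ is also fixed by $U\cap H$ and satisfies the same recursion. So $f-f_0\in D^U$, and it suffices to show that
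$$\Sigma f_0=k\sum_{0\leq i<q/k}f(ki)$$
vanishes. If $q/k\leq p^l$, then $k$ kills $W$. Otherwise write $q/k=ep^l$. Iterating the recursion $p^l$ times gives $f(i+kp^l)=f(i)+b'$ for some $b'\in W$, whence
$$\Sigma f_0=ke\sum_{0\leq i<p^l}f(ki)+ke\,\frac{p^l(e-1)}{2}\,b'.$$
Here $p^l(e-1)/2$ is an integer and $ke=q/p^l$ kills $W$. This proves the claim.

Let $C=\ker(\Z[V]\to V)$. Applying the claim to the stabilizers of the elements of $V$, we can lift the composite $\Z[V]\to V\to W$ to an equivariant map $\Z[V]\to D$. This lift carries $C$ into $\ker\Sigma$. By naturality, the composite
$$\hat H^{-1}(\Lambda,V)\to\hat H^0(\Lambda,C)\to\hat H^0(\Lambda,\ker\Sigma)$$
is (\ref{eq:sum}) followed by the connecting map of $0\to\ker\Sigma\to D\to W\to0$. That map is an isomorphism, because $D$ is an induced $\Lambda$-module. All these maps commute with $H$, so $W$ is a summand of $\hat H^0(\Lambda,C)$.
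\end{proof}

\section{Proof of Theorem \ref{th:arbitrary}}\label{sec:arbitrary}

We now pass from the two families of lattices to fields.

\begin{proof}[Proof of Theorem \ref{th:arbitrary}(1)]
Put $j=r+n$ and $\lambda=1+p^r$, and note that $p^r>2$. The group $\Gal(L/E(\mu_{2p}))$ is cyclic of order $p^{s-r}$, with a generator $\gamma$ acting on $\mu_q$ by $\lambda$. We embed $G^\circ\simeq\Gal(E(\mu_{p^\infty})/F(\mu_{p^\infty}))$ in $\Delta$ by restriction, so that it acts trivially on $\mu_q$. Then $\Delta'=G^\circ\times\langle\gamma\rangle$ is a subgroup of $\Delta$ with $\Delta'\cap\Gamma=\langle\gamma\rangle$.

Apply Lemma \ref{le:first} to the Pontryagin dual of $W$, and let $C$ be the resulting $\Delta'$-lattice. Then $S'=\Hom(C,\Z)$ is flasque. Since $\lambda\gamma-1$ divides $q$ in $\Z_p\langle\gamma\rangle$, the $G^\circ$-module $M=(S'\otimes\mu_q)_{\langle\gamma\rangle}$ is the cokernel of the injective endomorphism $\lambda\gamma-1$ of $S'\otimes\Z_p$. Its Pontryagin dual is the cokernel of the transpose $\lambda\gamma^{-1}-1$, namely $C_p/(\gamma-\lambda)C_p$. The dual of $p^jM$ is therefore $p^j\bigl(C_p/(\gamma-\lambda)C_p\bigr)$, and so $W$ is a summand of $p^jM$.

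The lattice $S=\Ind_{\Delta'}^\Delta S'$ is flasque, and
$$\Phi(S)\simeq\Z G\otimes_{\Z\Delta'}(S'\otimes\mu_q)\simeq\Ind_{G^\circ}^GM.$$
Thus $\Ind_{G^\circ}^GW$ is a summand of $p^j\Phi(S)$, and Proposition \ref{pr:realization} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:arbitrary}(2)]
By (\ref{eq:variable}) it is enough to treat $m=2$. Begin with $k=\Q(\mu_q)$. Since $q\geq4$, the group $\Lambda=\Gal(k(\mu_{q^2})/k)$ is cyclic of order $q$. Choose a surjective character $\kappa\colon G_k\to\Z/p^n\Z$ whose fixed field is linearly disjoint from $k(\mu_{q^2})$. For instance, one may use a Dirichlet character of prime conductor $\ell\equiv1\pmod{p^n}$. Let $k'/k$ be the subextension of degree $p^l$.

By Lemmas \ref{le:second} and \ref{le:torus}, after replacing $k$ by a regular extension we may assume that $W$ is a direct summand of the $\Gal(k'/k)$-module
$$\hat H^0\bigl(\Lambda,k'(\mu_{q^2})^\times\bigr)=k'^\times/N\bigl(k'(\mu_{q^2})^\times\bigr).$$

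Let $F=k((z))$, let $\psi\colon G_F\to\Z/q\Z$ cut out $F(\sqrt[q]{z})$, and let $E/F$ be cut out by $\kappa+p^l\psi\colon G_F\to\Z/p^n\Z$. This character is surjective, we have $E_l=k'((z))$, and $E/E_l$ is totally and tamely ramified of degree $q$. Hence $E=k'((\varpi))$, where $\tau=\sigma^{p^l}$ fixes $k'$ and multiplies $\varpi$ by a primitive $q$th root of unity $\zeta$. From
$$h^2(E)=h^2(k')\oplus(\varpi)\cup h^1(k')$$
we obtain $(\tau-1)h^2(E)=(\zeta)\cup h^1(k')\subseteq h^2(k')$. A symbol $(\zeta)\cup(y)$ vanishes exactly when $y$ is a norm from $k'(\sqrt[q]{\zeta})=k'(\mu_{q^2})$ \cite[\S4.7]{GS}. Therefore
$$(\tau-1)h^2(E)\simeq k'^\times/N\bigl(k'(\mu_{q^2})^\times\bigr)$$
as $G$-modules, and $W$ is a summand.
\end{proof}

To draw conclusions about finiteness, we use a theorem of Warfield \cite{W}: a commutative local ring whose ideals are not totally ordered has finitely presented indecomposable modules requiring arbitrarily many generators. This applies to $(\Z/p^2\Z)H$ for any nontrivial cyclic $p$-group $H$. Taking $l=1$ and $t=2$ in Theorem \ref{th:arbitrary}(2), we see from the Krull--Schmidt theorem that for $n=4$ and $s=3$ no finite list of finite modules suffices to decompose every $h^m(E)$ with $\mu_q\subseteq F$. So embeddability cannot be dropped from Theorem \ref{th:explicit}, even if a longer finite list is allowed. The role of the roots of unity is the subject of the corollary.

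\begin{proof}[Proof of Corollary \ref{co:dichotomy}]
By hypothesis, $F(\mu_{p^\infty})/F(\mu_p)$ is either trivial or a $\Z_p$-extension.

Suppose that neither inclusion in the corollary holds. Then $G^\circ\neq1$ and $r<\infty$. Take $s\geq r+n+2$, and let $W$ be a finite indecomposable $G^\circ$-module killed by $p^2$. The proof of Theorem \ref{th:arbitrary}(1) gives a flasque lattice $S$ such that $W$ is a $G^\circ$-summand of $p^{r+n}\Phi(S)$. So $W$ is a $G^\circ$-summand of $p^{r+n}M$ for some indecomposable summand $M$ of $\Phi(S)$. Then $|M|\geq|W|$, and $|W|$ is unbounded by Warfield's theorem. The list is therefore infinite.

Now suppose that one of the inclusions holds, and let $F^*$ be admissible. Since $h^m(E^*)$ is a summand of $h^m(E^*(\mu_p))$, we may assume that $\mu_p\subseteq F^*$. Then $L^*=E^*(\mu_q)$ either equals $E^*$ or is a layer of the cyclotomic $\Z_p$-extension of $F^*$. In both cases Theorem \ref{th:explicit} applies to $L^*/F^*$. It gives a tower decomposition $h^m(L^*)=X\oplus Y$, so
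$$h^m(E^*)\simeq X_{\Gal(L^*/E^*)}\oplus Y^{\Gal(L^*/E^*)}.$$
This is a direct sum of cyclic $RG$-modules, and there are only finitely many of those up to isomorphism.
\end{proof}

\end{document}
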